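\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\sat}{\operatorname{sat}}
\newcommand{\m}{\mathfrak m}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Counting expansions of strongly stable ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore and Nagel showed that every saturated strongly stable ideal
arises from a unit ideal by expansions of monomials, and they bounded
the number of expansions in terms of the Hilbert polynomial. This note
gives a short proof of their theorem by counting monomials. The proof
uses no contractions, lexsegment ideals, or cone decompositions, and
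none of the theorems of Macaulay and Gotzmann. The representation of
the Hilbert polynomial that is needed to state the bound is obtained
along the way.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about Hilbert schemes reduce to questions about
saturated strongly stable ideals with a fixed Hilbert polynomial.
Algorithms that list these ideals have been given by Reeves \cite{AR},
by Cioffi, Lella, Marinari, and Roggero \cite{CLMR}, and by Moore and
Nagel \cite{MN}. They are used, for instance, in the classification of
Hilbert schemes with few Borel-fixed points (see \cite{Ra}, \cite{St}).

The algorithm of Moore and Nagel rests on Theorem 4.4 of \cite{MN}. By
that result, each such ideal can be built from a unit ideal by
adjoining variables and expanding minimal generators. Moreover, the
number of expansions in each ring is bounded by a difference of two
consecutive integers in Macaulay's representation of the Hilbert
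polynomial. This bound is the substantial part. In \cite{MN} it is
derived from Macaulay's theorem on lexsegment ideals, and in \cite{Le}
from the classification of Hilbert polynomials (see \cite{Ma},
\cite{Ha}).

Here we prove the whole theorem from the definitions. The idea is to
read Macaulay's expression as a numerical function, with binomial
coefficients set to zero when the upper entry is negative, and to
subtract it from the Hilbert function. The difference is positive up to
some degree and zero afterwards. This property passes from one ring to
the next by taking partial sums, and it yields the bound because a sum
of $b$ positive integers is at least $b$.

Section \ref{sec:basics} fixes notation and records a recursion for
Hilbert functions. In Section \ref{sec:exp} we write down the required
expansions. The induction just described is Proposition
\ref{prop:key}, and the result of Moore and Nagel follows as Theorem
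\ref{thm:main}. Section \ref{sec:final} contains a formula for the
slack in the bound and a comparison with earlier arguments.

\section{Strongly stable ideals and their Hilbert functions}
\label{sec:basics}

Let $K$ be any field and $R = K[x_0,\ldots,x_n]$. For
$0 \le j \le n+1$, put $R^{(j)} = K[x_0,\ldots,x_{n-j}]$, so that
$R^{(n+1)} = K$. We write $G(J)$ for the minimal monomial generating
set of a monomial ideal $J$, and $p_A$ for the Hilbert polynomial of a
graded algebra $A$. As usual, $\Delta p(z) = p(z) - p(z-1)$.

\begin{defn}
A monomial ideal $J$ is \emph{strongly stable} if its set of monomials
is closed under replacing a factor $x_k$ by $x_i$, where $i<k$. It is
equivalent to require this only for $k = i+1$.
\end{defn}

\begin{rem} \label{rem:sat}
Let $J \subset K[x_0,\ldots,x_m]$ be strongly stable, and let $\m$ be
the ideal generated by the variables. The \emph{saturation} of $J$ is
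$\sat J = \bigcup_s (J : \m^s)$. As it is finitely generated,
$(\sat J)/J$ is a finite-dimensional vector space.

If $u$ is a monomial with $u x_m^s \in J$, then $u\, \m^s \subset J$ by
strong stability. Hence $\sat J = \bigcup_s (J : x_m^s)$. This ideal is
strongly stable, and one gets generators for it by setting $x_m = 1$ in
$G(J)$. In particular, $J$ is saturated exactly when $x_m$ does not
occur in $G(J)$. In the ring $K$ we have $\m = 0$, so there the
saturation of any ideal is $(1)$.
\end{rem}

From now on, we fix a saturated strongly stable ideal
$I \subsetneq R$ and put $p = p_{R/I}$. No power of $x_n$ lies in $I$,
so $p \ne 0$. Define saturated strongly stable ideals
$I^{(j)} \subset R^{(j)}$ by
\[
I^{(0)} = I, \qquad
I^{(j+1)} = \sat \bigl(I^{(j)} \cap R^{(j+1)}\bigr)
\quad (0 \le j \le n).
\]
Then $I^{(n+1)} = (1)$. For $j \le n$, generators of $I^{(j)}$ arise by
setting $x_{n-j} = \cdots = x_n = 1$ in $G(I)$, so the notation agrees
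with \cite{MN}.

Let $E_j$ be the set of monomials that are in $I^{(j+1)}$ but not in
$I^{(j)}$. It is finite by Remark \ref{rem:sat}. We set
\[
c_j = |E_j|, \qquad
e_j(k) = |\{u \in E_j : \deg u = k\}|, \qquad
h_j(k) = \dim_K [R^{(j)}/I^{(j)}]_k .
\]
All numerical functions are defined on the non-negative integers.

\begin{lem} \label{lem:hilb}
For $0 \le j \le n$, one has
\begin{equation} \label{eq:h}
h_j(z) = \sum_{k=0}^{z} \bigl( h_{j+1}(k) + e_j(k) \bigr)
\end{equation}
and $c_j = \Delta^j p(z) - p_{R^{(j)}/I^{(j+1)}R^{(j)}}(z)$.
\end{lem}

\begin{proof}
The variable $x_{n-j}$ does not occur in $G(I^{(j)})$. Thus $h_j(z)$
counts the monomials of $R^{(j+1)}$ of degree at most $z$ that are not
in $I^{(j)}$. These are the ones outside $I^{(j+1)}$ together with the
ones in $E_j$, which proves \eqref{eq:h}.

In particular, $h_{j+1}(z) = h_j(z) - h_j(z-1)$ for large $z$, so $h_j$
eventually agrees with $\Delta^j p$. The second claim now follows from
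\eqref{eq:h}, because $\sum_{k \le z} h_{j+1}(k)$ is the Hilbert
function of $R^{(j)}/I^{(j+1)}R^{(j)}$.
\end{proof}

\section{Expansions of monomials}
\label{sec:exp}

Expansions go back to Reeves \cite{AR} (see also \cite{KG}). We use the
version in \cite[Definition 3.4]{MN}. Let $J \subset K[x_0,\ldots,x_m]$
be a saturated strongly stable ideal. Denote by $M(J)$ the set of
monomials in $J$ that are not divisible by the last variable $x_m$.
This set generates $J$.

\begin{defn}
The \emph{right-shifts} of $u \in G(J)$ are the monomials
$u x_{i+1}/x_i$, where $x_i$ divides $u$ and $i < m-1$. If none of them
is in $G(J)$, then $u$ is \emph{expandable}. In this case, the
\emph{expansion} of $u$ in $J$ is the ideal generated by
\[
\bigl(G(J) \setminus \{u\}\bigr) \cup \{u x_r, \ldots, u x_{m-1}\},
\]
where $r$ is the largest index of a variable dividing $u$, and $r = 0$
if $u = 1$.
\end{defn}

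The effect of an expansion is known (compare \cite[Lemmas 3.9 and
3.15]{MN}). We prove what we need.

\begin{lem} \label{lem:exp}
If $J'$ is the expansion of $u$ in $J$, then $J'$ is saturated and
strongly stable, and $M(J') = M(J) \setminus \{u\}$.
\end{lem}

\begin{proof}
Since $J' \subset J$ and $u \notin J'$, the equality follows once we
know that $u x_i \in J'$ for all $i < m$. For $i \ge r$ this holds by
definition. For $i < r$, the monomial $u x_i/x_r$ is in $J$ and is not
a multiple of $u$. Hence it is in $J'$, and so is $u x_i$.

The ideal $J'$ is generated by $M(J) \setminus \{u\}$. Thus it is
strongly stable, and then saturated, provided $J$ contains no
right-shift $v = u x_{i+1}/x_i$ of $u$. Suppose $v \in J$. As
$v \notin G(J)$, we have $v/x_k \in J$ for some $k$. If $k = i+1$, this
says $u/x_i \in J$. Otherwise, replacing a factor $x_{i+1}$ of $v/x_k$
by $x_i$ gives $u/x_k \in J$. Both contradict $u \in G(J)$.
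\end{proof}

Order the monomials by degree, and within each degree
lexicographically, with $x_0 > x_1 > \cdots > x_n$.

\begin{lem} \label{lem:chain}
For $0 \le j \le n$, expanding the monomials of $E_j$ in increasing
order takes $I^{(j+1)} R^{(j)}$ to $I^{(j)}$. Every sequence of
expansions between these two ideals has length $c_j$.
\end{lem}

\begin{proof}
Let $J \supsetneq I^{(j)}$ be a saturated strongly stable ideal of
$R^{(j)}$, and let $u$ be the least element of
$M(J) \setminus M(I^{(j)})$. Proper divisors and right-shifts of $u$
are smaller than $u$. If one of them were in $J$, it would therefore be
in $I^{(j)}$, forcing $u \in I^{(j)}$. Hence $u$ is an expandable
minimal generator of $J$. Since $M(I^{(j+1)} R^{(j)})$ is the disjoint
union of $M(I^{(j)})$ and $E_j$, both claims follow by applying Lemma
\ref{lem:exp} repeatedly.
\end{proof}

The ideal $I^{(n+1)} = (1)$ is generated in degree zero, and an
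expansion raises the largest degree of a generator by at most one.
This gives:

\begin{cor} \label{cor:deg}
For $0 \le j \le n+1$, the minimal generators of $I^{(j)}$ have degree
at most $c_j + \cdots + c_n$.
\end{cor}

\section{The number of expansions for a given Hilbert polynomial}
\label{sec:main}

The bound is stated in terms of a representation
\begin{equation} \label{eq:p}
p(z) = \sum_{i=0}^{n}
\left[ \binom{z+i}{i+1} - \binom{z+i-b_i}{i+1} \right]
\end{equation}
with integers $b_i$. We do not assume that it exists. Its uniqueness is
easy to see: the $i$-th bracket is $b_i z^i/i!$ plus terms of lower
degree, and it vanishes if $b_i = 0$. Thus $p$ determines
$b_n, \ldots, b_0$ one after another, and $\deg p$ is the largest $i$
with $b_i \ne 0$.

Write $\binom{a}{s}_+$ for $\binom{a}{s}$ if $a \ge 0$ and for zero if
$a < 0$. Given non-negative integers $b_j, \ldots, b_n$, consider the
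numerical function
\[
q_j(z) = \sum_{i=0}^{n-j}
\left[ \binom{z+i}{i+1} - \binom{z+i-b_{j+i}}{i+1}_{\!+} \right],
\]
and put $q_{n+1} = 0$. The bracket with $i = 0$ equals $\min\{z,b_j\}$.
Pascal's rule gives
$\sum_{k=0}^z \binom{k+i-b}{i+1}_+ = \binom{z+i+1-b}{i+2}_+$ for
$b \ge 0$. Therefore
\begin{equation} \label{eq:q}
q_j(z) = \min\{z, b_j\} + \sum_{k=0}^{z} q_{j+1}(k).
\end{equation}
The main step is to compare the recursions \eqref{eq:h} and
\eqref{eq:q}.

\begin{prop} \label{prop:key}
There are integers $b_0, \ldots, b_n$ and $b_{n+1} = 0$ such that
\begin{itemize}
\item[(a)] $b_j \ge b_{j+1} + c_j$ for $0 \le j \le n$;
\item[(b)] for $0 \le j \le n+1$, the difference $h_j(z) - q_j(z)$ is
positive if $0 \le z < b_j$ and zero if $z \ge b_j$.
\end{itemize}
\end{prop}

\begin{proof}
We construct $b_j$ by descending induction on $j$. For $j = n+1$, Claim
(b) holds because $h_{n+1} = q_{n+1} = 0$. Let $j \le n$, and set
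\[
g = (h_{j+1} - q_{j+1}) + e_j, \qquad b_j = \sum_{k \ge 0} g(k).
\]
By induction, $h_{j+1} - q_{j+1}$ is a positive integer in $b_{j+1}$
degrees and zero in all others. The values of $e_j$ add up to $c_j$.
Hence $b_j$ is finite and satisfies (a).

Next we show that once $g$ vanishes, it stays zero. Suppose $g(k) = 0$.
Then $k \ge b_{j+1}$ and $e_j(k) = 0$. The latter means that
$[I^{(j+1)}]_k \subset I^{(j)}$. By Corollary \ref{cor:deg} and (a),
the ideal $I^{(j+1)}$ is generated in degrees at most
\[
c_{j+1} + \cdots + c_n \le b_{j+1} \le k.
\]
Thus $[I^{(j+1)}]_l \subset I^{(j)}$, and so $g(l) = e_j(l) = 0$, for
all $l \ge k$.

Consequently, the partial sum $s(z) = g(0) + \cdots + g(z)$ has $z+1$
positive terms or is already equal to $b_j$. In either case,
\[
\min\{z+1, b_j\} \le s(z) \le b_j .
\]
Subtracting \eqref{eq:q} from \eqref{eq:h} gives
$h_j(z) - q_j(z) = s(z) - \min\{z, b_j\}$, and (b) follows.
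\end{proof}

We can now deduce Theorem 4.4 of \cite{MN}, together with the existence
of the integers that appear in it.

\begin{thm}[Moore--Nagel] \label{thm:main}
Let $I \subsetneq R$ be a saturated strongly stable ideal, and let $d$
be the degree of $p = p_{R/I}$. Then $p$ has a unique representation
\eqref{eq:p}. It satisfies $b_0 \ge \cdots \ge b_d > 0$ and $b_i = 0$
for $i > d$. Put $a_d = b_d$ and $a_j = b_j - b_{j+1}$ for $j < d$.

The ideal $I$ is obtained from $(1) = R^{(d)}$ by finitely many
expansions, carried out successively in $R^{(d)}, \ldots, R^{(0)}$. For
$0 \le j \le d$, the number of expansions that take $I^{(j+1)} R^{(j)}$
to $I^{(j)}$ is
\[
\Delta^j p(z) - p_{R^{(j)}/I^{(j+1)} R^{(j)}}(z),
\]
and this number is at most $a_j$. Altogether there are at most $b_0$
expansions.
\end{thm}

\begin{proof}
Take the integers $b_j$ from Proposition \ref{prop:key}. For large $z$
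we have $p(z) = h_0(z) = q_0(z)$, which gives \eqref{eq:p}. As noted
after that equation, the $b_j$ are unique, $b_d \ne 0$, and $b_j = 0$
for $j > d$. Proposition \ref{prop:key}(a) now shows that
$0 \le c_j \le a_j$ for $j \le d$ and that $c_j = 0$ for $j > d$.

Hence, by Lemma \ref{lem:chain}, $I^{(d+1)} = (1)$, and one reaches $I$
by making $c_j$ expansions in $R^{(j)}$ for $j = d, \ldots, 0$. Lemma
\ref{lem:hilb} identifies $c_j$ with the displayed difference. Finally,
$c_0 + \cdots + c_d \le a_0 + \cdots + a_d = b_0$.
\end{proof}

The following example traces the argument in a case where the bound is
not attained.

\begin{ex}
Let $I = (x_0^2, x_0x_1, x_1^3, x_1^2x_2) \subset K[x_0,x_1,x_2,x_3]$.
Then $I^{(1)} = (x_0,x_1)^2$ and $I^{(2)} = (1)$, so
$E_1 = \{1, x_1, x_0\}$ and $E_0 = \{x_1^2\}$. The expansions in
$R^{(1)}$ are
\[
(1) \to (x_0,x_1) \to (x_0,x_1^2) \to (x_0^2,x_0x_1,x_1^2),
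\]
and expanding $x_1^2$ in $R$ gives $I$. Omitting final zeros, the proof
of Proposition \ref{prop:key} produces these values:
\[
\begin{array}{c|c|c|c|c}
j & e_j & g & b_j & h_j - q_j \\ \hline
1 & (1,2) & (1,2) & 3 & (1,2,1) \\
0 & (0,0,1) & (1,2,2) & 5 & (1,2,3,2,1)
\end{array}
\]
Thus $p(z) = 3z+2$, and we have $c_1 = a_1 = 3$ and $c_0 = 1 < 2 = a_0$.
\end{ex}

\section{Consequences and related arguments}
\label{sec:final}

The proof measures by how much the number of expansions falls short of
the bound. It also recovers, for strongly stable ideals, Gotzmann's
bound on the degrees of generators (see \cite{Go} and
\cite[Theorem 7.5]{MN}).

\begin{cor}
The ideal $I$ is generated in degrees at most $b_0$. Moreover, for
$0 \le j \le d$,
\[
a_j - c_j = \sum_{0 \le k < b_{j+1}}
\bigl( h_{j+1}(k) - q_{j+1}(k) - 1 \bigr),
\]
and each summand is non-negative.
\end{cor}

\begin{proof}
The first claim combines Corollary \ref{cor:deg} and Theorem
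\ref{thm:main}. The second follows from Proposition \ref{prop:key}(b)
and the definition of $b_j$ in its proof.
\end{proof}

We end by describing what the argument shares with earlier work and
what it avoids.

\begin{rem}
(i) The ideals $I^{(j)}$ and the plan of adjoining one variable at a
time are those of \cite{MN} and \cite{CLMR}. Moore and Nagel find the
expansions by reversing a sequence of contractions. For the bound, they
construct the saturated lexsegment ideal $L_p$, compute its Hilbert
polynomial, and use Macaulay's theorem to see that $R/L_p$ has the
least Hilbert function among the quotients with this polynomial
\cite[Theorem 2.3 and Proposition 2.4]{MN}. The lower bound in
Proposition \ref{prop:key}(b) is a numerical form of that minimality
for strongly stable ideals. The simplification comes from proving it in
the same induction as the bound on expansions, so that each supplies
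what the other needs.

(ii) In \cite{CLMR} and \cite{Le}, the ideals are built by deleting
minimal monomials one at a time, an idea that Lemma \ref{lem:chain}
shares. There the deletions take place in a single large degree, which
is provided by Gotzmann's regularity theorem. The same is true of
Bertone's extension \cite{Be} to quasi-stable ideals. The bound on the
number of deletions appears in \cite[Section 4]{Le}, with a reference
to \cite[Remark 5.3]{CLMR}. In our notation, the reason given is that
$\Delta^j p - c_j$ is again a Hilbert polynomial, so that
$b_j - c_j \ge b_{j+1}$ by the classification of Macaulay \cite{Ma} and
Hartshorne \cite{Ha}. This deduction is short, but it leaves the
inequality to the classification. Proposition \ref{prop:key} proves the
inequality directly.

(iii) The closest arguments that avoid Macaulay's theorem use the cone
decompositions of Dub\'e \cite{Du}, recently developed further by Nagel
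\cite{Na}, or the Stanley filtrations of Maclagan and Smith
\cite[Section 5]{MS}. They were designed for degree and regularity
bounds. One first decomposes $R/I$ into shifted polynomial rings with
controlled shifts. One then splits summands repeatedly, following
Pascal's rule, and shows that this process ends in Gotzmann's form of
$p$. A further computation converts that form to \eqref{eq:p} (see
\cite[Section 3]{Na}). The partial sums in Proposition \ref{prop:key}
take the place of the splitting process, and no decomposition,
termination argument, or conversion is required. Induction along
hyperplane sections, carrying a degree bound from one step to the next,
is a classical pattern (see \cite[Lecture 14]{Mu} and \cite{Gr}).
\end{rem}

\end{document}
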